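\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bx}{{\bs x}}
\newcommand{\by}{{\bs y}}
\newcommand{\bk}{{\bs k}}
\newcommand{\be}{{\bs e}}
\newcommand{\bu}{{\bs u}}
\newcommand{\bv}{{\bs v}}
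\newcommand{\bz}{{\bs z}}
\newcommand{\bg}{{\bs g}}
\newcommand{\bfv}{{\bs f}}
\newcommand{\bZ}{{\bs Z}}
\newcommand{\bphi}{{\bs\phi}}
\newcommand{\bS}{{\bs\Sigma}}
\newcommand{\bM}{\mathbf{M}_0}
\newcommand{\bW}{\mathbf{W}_\eps}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathscr{R}_\eps}
\newcommand{\cB}{\mathscr{B}_\eps}
\newcommand{\cE}{\mathscr{E}_\eps}
\newcommand{\cK}{\mathcal{K}_\eps}
\newcommand{\cX}{\mathcal{X}(\Omega)}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\He}{\mathcal{H}_\eps}
\newcommand{\ke}{\kappa_\eps}
\newcommand{\kf}{\kappa_{\mathrm f}}
\newcommand{\ks}{\kappa_{\mathrm s}}
\newcommand{\rhoe}{\rho_\eps}
\newcommand{\ue}{{\bs u}_\eps}
\newcommand{\te}{\vartheta_\eps}
\newcommand{\Ue}{{\bs U}_\eps}
\newcommand{\ee}{{\bs e}_\eps}
\newcommand{\de}{{\bs\delta}_\eps}
\newcommand{\dx}{\,\mathrm d\bx}
\newcommand{\dy}{\,\mathrm d\by}
\newcommand{\dt}{\,\mathrm dt}

\title{A short proof of quantitative critical homogenization for a non-homogeneous thermoviscous fluid in perforated domains}
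\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the homogenization of an incompressible fluid with variable density and temperature-dependent viscosity, in a three-dimensional domain with holes of size $\eps^3$ at mutual distance $\eps$. Pan and Wang proved that the squared distance between a finite-energy weak solution and a regular solution of the limiting Brinkman system is controlled by the initial relative energy plus $\eps^2$. We give a short proof of their theorem, with the same hypotheses, restriction operator and conclusions. The original proof obtains the Brinkman force from the surface traction of a Stokes flow in a large ball, which requires pointwise velocity and pressure estimates that are uniform in the radius. We obtain it from the stress of the exterior flow, through an exact identity in each cell whose remainder is bounded by Poincar\'e's inequality. The flow in the ball then enters through a single energy comparison, and its pressure is never used.
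\end{abstract}

\section{Introduction}\label{sec:intro}

We study a fluid that fills the part $\Oe$ of a bounded domain $\Omega\subset\R^3$ left free by a periodic array $\He$ of small holes. Its density $\rhoe$, velocity $\ue$, temperature $\te$ and pressure $p_\eps$ obey
\begin{equation}\label{eq:micro}
\left\{
\begin{aligned}
 \partial_t\rhoe+\diver(\rhoe\ue)=0,\qquad \diver\ue&=0
 &&\text{in }(0,T)\times\Oe,\\
 \partial_t(\rhoe\ue)+\diver(\rhoe\ue\otimes\ue)
 -\diver\bigl(2\mu(\te)\cD(\ue)\bigr)+\nabla p_\eps
 &=\rhoe\bfv-\te\bg
 &&\text{in }(0,T)\times\Oe,\\
 -\diver(\ke\nabla\te)&=\ue\cdot\bg
 &&\text{in }(0,T)\times\Omega.
\end{aligned}
\right.
\end{equation}
Here $\cD(\bv)$ is the symmetric part of $\nabla\bv=(\partial_jv_i)_{ij}$, the fields $\bfv$ and $\bg$ are given, and $\ke=\kf\mathbf 1_{\Oe}+\ks\mathbf 1_{\He}$. The velocity vanishes on $\partial\Oe$ and is set to zero in the holes. The temperature has zero mean and no flux through $\partial\Omega$.

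The holes are translates of $\eps^3T_0$, for a fixed set $T_0$, and are spaced $\eps$ apart. This is the critical size in Allaire's classification \cite{AllaireI,AllaireII}: each of the $O(\eps^{-3})$ holes exerts a drag of order $\eps^3$. The drag is computed from the finite-energy solutions of
\begin{equation}\label{eq:exterior}
\left\{
\begin{aligned}
 -\Delta\bs V^i+\nabla Q^i=\bs0,\qquad\diver\bs V^i&=0
 &&\text{in }\R^3\setminus\overline{T_0},\\
 \bs V^i&=\bs0&&\text{on }\partial T_0,\\
 (\bs V^i,Q^i)&\to(\be_i,0)&&\text{at infinity},
\end{aligned}
\right.
\end{equation}
where $\be_1,\be_2,\be_3$ is the standard basis. It is encoded in the symmetric resistance matrix
\begin{equation}\label{eq:M}
 (\bM)_{ij}:=\int_{\R^3\setminus\overline{T_0}}\nabla\bs V^i:\nabla\bs V^j\dy.
\end{equation}

The derivation of a zeroth-order limit term by oscillating test functions goes back to Cioranescu and Murat \cite{CM} for the Laplacian and to Allaire \cite{AllaireI} for the Stokes system. G\'erard-Varet \cite{GV} gave an elementary treatment of spherical holes. Qualitative Brinkman limits with variable density were proved by Feireisl, Lu and Sun \cite{FLS} with thermal coupling and by Pan \cite{Pan} without it. Jing, Lu and Prange \cite{JLP} obtained rates for the Stokes system by layer potentials. H\"ofer \cite{Hoefer} obtained rates in the inviscid limit by combining Allaire's correctors with a relative energy. For \eqref{eq:micro}, the rate $O(\eps)$ is the main theorem of Pan and Wang \cite[Theorem~2.3]{PW}. We know of no other proof of it.

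The longest part of that proof is \cite[Section~3]{PW}. It concerns the flow \eqref{eq:exterior} truncated to a ball of radius $R\sim\eps^{-2}$. The Brinkman force is identified with the traction of this flow on the outer sphere, so the velocity gradient and the pressure have to be estimated up to that sphere, uniformly in $R$. This is done by interior and boundary Stokes regularity and a dyadic matching of pressure constants. The resulting surface distribution is then compared with $\bM$ by means of truncated resistance matrices and trace inequalities.

The present work proves the same theorem without these steps. The idea is that the stress used to compute the force need not belong to the flow that defines the comparison field. We use the stress $\bS^i_\eps$ of the rescaled \emph{exterior} flow, whose drag is exactly $\eps^3\bM\be_i$, multiplied by a cutoff $\chi_\eps$ at the scale of a cell $Y_{\eps,\bk}$. If $\bphi$ vanishes on the hole and has cell average $\langle\bphi\rangle_\bk$, then
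\begin{equation}\label{eq:key}
 \int_{Y_{\eps,\bk}}\chi_\eps\bS^i_\eps:\nabla\bphi\dx
 =\int_{Y_{\eps,\bk}}\bM\be_i\cdot\bphi\dx
 -\int_{Y_{\eps,\bk}}(\bS^i_\eps\nabla\chi_\eps)\cdot
 \bigl(\bphi-\langle\bphi\rangle_\bk\bigr)\dx.
\end{equation}
The vector $\bS^i_\eps\nabla\chi_\eps$ is bounded, so Poincar\'e's inequality gains a factor $\eps$ in the last term. Because only volume integrals occur, the comparison field is needed only up to $O(\eps)$ in $H^1$, and Galerkin orthogonality gives this accuracy. Because $\bS^i_\eps$ is symmetric, the variable viscosity requires no conversion between full and symmetric gradients. We also do without the separate a priori bounds and the commutator lemma of \cite{DL} used in \cite{PW}.

The relative-energy scheme and the list of estimates that close it are taken from \cite{PW}. These include the $L^{6/5}$ corrector bound and the $L^\infty$ temperature bound. An energy comparison of the truncated and exterior flows is also an intermediate step in \cite[Lemma~3.1]{PW}; our point is that nothing more about the truncated flow is needed. The ingredients of \eqref{eq:key} have precedents too. Pan and Wang \cite{PWCH} use localized exterior flows and their total force on a shell in a qualitative limit with variable viscosity. Hadr\'e and H\"ofer \cite{HH} test a corrector stress against a cut-off deviation from a local mean. No result of \cite{PW,PWCH,HH} is assumed below.

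The limit system, posed in $(0,T)\times\Omega$, is
\begin{equation}\label{eq:effective}
\left\{
\begin{aligned}
 \partial_t\rho+\diver(\rho\bu)=0,\qquad\diver\bu&=0,\\
 \partial_t(\rho\bu)+\diver(\rho\bu\otimes\bu)
 -\diver\bigl(2\mu(\vartheta)\cD(\bu)\bigr)
 +\mu(\vartheta)\bM\bu+\nabla p&=\rho\bfv-\vartheta\bg,\\
 -\kf\Delta\vartheta&=\bu\cdot\bg.
\end{aligned}
\right.
\end{equation}

\paragraph{Organization of the paper.} The theorem is stated in Section~\ref{sec:setting}. Section~\ref{sec:restriction} derives the properties of the restriction operator from \eqref{eq:key}. Section~\ref{sec:thermal} treats the temperature, and Section~\ref{sec:relative} completes the proof.

\section{Problem formulation and main result}\label{sec:setting}

We keep the hypotheses of \cite{PW}. The domain $\Omega$ is bounded, connected and of class $C^{2,\beta}$, $0<\beta<1$. The reference hole $T_0\subset\subset B(\bs0,1/8)$ is a simply connected $C^{2,\beta}$ domain whose exterior is connected. For $\bk\in\mathbb Z^3$ put
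\[
 Y_{\eps,\bk}=\eps\bk+\eps\bigl(-\tfrac12,\tfrac12\bigr)^3,\qquad
 B_{\eps,\bk}=B(\eps\bk,\eps/4),\qquad
 T_{\eps,\bk}=\eps\bk+\eps^3T_0,
\]
and let
\begin{equation}\label{eq:geometry}
 \cK=\{\bk:\overline{Y_{\eps,\bk}}\subset\Omega\},\qquad
 \He=\bigcup_{\bk\in\cK}\overline{T_{\eps,\bk}},\qquad
 \Oe=\Omega\setminus\He.
\end{equation}
Thus $\#\cK\le C\eps^{-3}$ and $|\He|\le C\eps^6$. Throughout, $0<\eps<1/4$. The coefficients and data satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
 \mu\in W^{1,\infty}(\R),\qquad 0<\mu_{\min}\le\mu\le\mu_{\max},\qquad\kf,\ks>0,\\
 \bfv\in W^{1,\infty}((0,T)\times\Omega;\R^3),\qquad
 \bg=\nabla F,\qquad F\in W^{2,\infty}(\Omega),\\
 0<\rho_{\min}\le\rhoe^0\le\rho_{\max},\qquad
 \ue^0\in L^2(\Oe;\R^3),\qquad\diver\ue^0=0,\qquad
 \ue^0\cdot\bs n|_{\partial\Oe}=0.
\end{gathered}
\end{equation}

Without changing notation, we extend velocity fields on $\Oe$ by zero and microscopic densities by $\rho_{\min}$ to all of $\Omega$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $H^1_{0,\sigma}(U)$ for the divergence-free fields in $H^1_0(U;\R^3)$. The bracket $[X]_0^\tau$ means $X(\tau)-X(0)$, with $X(0)$ formed from the initial data.

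\begin{definition}[Finite-energy weak solution]\label{def:weak}
A triple $(\rhoe,\ue,\te)$ is a finite-energy weak solution of \eqref{eq:micro} if $\rho_{\min}\le\rhoe\le\rho_{\max}$,
\[
 \ue\in C_{\mathrm{weak}}([0,T];L^2(\Oe))\cap L^2(0,T;H^1_{0,\sigma}(\Oe)),
 \quad\ue(0)=\ue^0,\quad\te\in L^2(0,T;H^1(\Omega)),
\]
and the following relations hold. If $b\in C^1([\rho_{\min},\rho_{\max}])$ and $\psi\in C^1_c([0,T)\times\Omega)$, then
\begin{equation}\label{eq:weak-density}
 \int_0^T\!\!\int_\Omega b(\rhoe)(\partial_t\psi+\ue\cdot\nabla\psi)\dx\dt
 =-\int_\Omega b(\rhoe^0)\psi(0)\dx.
\end{equation}
If $\bphi\in C^1_c([0,T)\times\Oe;\R^3)$ is solenoidal, then
\begin{multline}\label{eq:weak-momentum}
 \int_0^T\!\!\int_\Omega\Bigl[\rhoe\ue\cdot(\partial_t\bphi+\ue\cdot\nabla\bphi)
 -2\mu(\te)\cD(\ue):\cD(\bphi)+(\rhoe\bfv-\te\bg)\cdot\bphi\Bigr]\dx\dt\\
 =-\int_\Omega\rhoe^0\ue^0\cdot\bphi(0)\dx.
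\end{multline}
At almost every time, $\te$ has zero mean and
\begin{equation}\label{eq:weak-heat}
 \int_\Omega\ke\nabla\te\cdot\nabla\varphi\dx=\int_\Omega\ue\cdot\bg\,\varphi\dx
 \qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
For almost every $\tau\in(0,T)$,
\begin{equation}\label{eq:energy}
 \Bigl[\frac12\int_\Omega\rhoe|\ue|^2\dx\Bigr]_0^\tau
 +\int_0^\tau\!\!\int_\Omega\bigl(2\mu(\te)|\cD(\ue)|^2+\ke|\nabla\te|^2\bigr)\dx\dt
 \le\int_0^\tau\!\!\int_\Omega\rhoe\bfv\cdot\ue\dx\dt.
\end{equation}
\end{definition}

\begin{assumption}[Regular effective solution]\label{ass:strong}
The quadruple $(\rho,\bu,\vartheta,p)$ solves \eqref{eq:effective} with initial values $(\rho_0,\bu_0)$. On $\partial\Omega$ one has $\bu=\bs0$ and $\partial_{\bs n}\vartheta=0$. Both $\vartheta$ and $p$ have zero spatial mean, and
\[
\begin{gathered}
 \rho_{\min}\le\rho\le\rho_{\max},\qquad\rho\in W^{1,\infty}((0,T)\times\Omega),\qquad
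 \bu\in W^{1,\infty}(0,T;W^{2,\infty}(\Omega;\R^3)),\\
 \vartheta\in L^\infty(0,T;W^{2,\infty}(\Omega)),\qquad p\in L^\infty(0,T;L^2(\Omega)).
\end{gathered}
\]
\end{assumption}

The statement of the theorem involves the restriction operator of \cite{PW}, which is built from two objects. The first is the matrix $\bW$ of truncated Stokes flows. Its column $\bs W^i_\eps\in H^1(\Omega;\R^3)$ is the solenoidal field that vanishes on $\He$, equals $\be_i$ outside the balls $B_{\eps,\bk}$, $\bk\in\cK$, and satisfies
\begin{equation}\label{eq:W}
 \int_{B_{\eps,\bk}}\nabla\bs W^i_\eps:\nabla\bz\dx=0
 \qquad\text{for all }\bz\in H^1_{0,\sigma}(B_{\eps,\bk}\setminus\overline{T_{\eps,\bk}}),\quad\bk\in\cK.
\end{equation}
The second is the linear operator $\cB$ of Diening, Feireisl and Lu \cite[Theorem~2.3, with $\alpha=3$ and $q=2$]{DFL}. It maps each $h\in L^2(\Oe)$ of zero mean into $H^1_0(\Oe;\R^3)$, and
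\begin{equation}\label{eq:DFL}
 \diver\cB h=h,\qquad\|\cB h\|_{H^1(\Oe)}\le C\|h\|_{L^2(\Oe)},
\end{equation}
with $C$ independent of $\eps$. For $\bv\in\cX:=W^{1,\infty}(\Omega;\R^3)\cap H^1_{0,\sigma}(\Omega)$, the field $\bW\bv$ lies in $H^1_0(\Oe;\R^3)$, and one sets
\begin{equation}\label{eq:R}
 \cR\bv:=\bW\bv-\cB\diver(\bW\bv)\in H^1_{0,\sigma}(\Oe).
\end{equation}
The errors and the relative energy are
\[
 q_\eps:=\rhoe-\rho,\qquad\ee:=\ue-\cR\bu,\qquad
 \cE:=\frac12\int_\Omega\bigl(q_\eps^2+\rhoe|\ee|^2\bigr)\dx.
\]
In particular, $\cE(0)$ is formed from $\rhoe^0-\rho_0$ and $\ue^0-\cR\bu_0$.

\begin{theorem}[Quantitative critical homogenization; Pan and Wang]\label{thm:main}
Suppose that \eqref{eq:geometry}, \eqref{eq:data} and Assumption~\ref{ass:strong} hold. There is a constant $C$ such that, for every $0<\eps<1/4$, every finite-energy weak solution of \eqref{eq:micro} satisfies
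\begin{equation}\label{eq:main}
 \esssup_{0\le t\le T}\cE(t)
 +\int_0^T\Bigl(\|\cD(\ee)\|_{L^2(\Oe)}^2+\|\te-\vartheta\|_{H^1(\Omega)}^2\Bigr)\dt
 \le C\bigl(\cE(0)+\eps^2\bigr)
\end{equation}
and
\begin{equation}\label{eq:rates}
\begin{aligned}
 &\|\rhoe-\rho\|_{L^\infty(0,T;L^2(\Omega))}
 +\|\ue-\bu\|_{L^\infty(0,T;L^2(\Omega))}
 +\|\ue-\cR\bu\|_{L^2(0,T;H^1(\Oe))}\\
 &\quad+\|\te-\vartheta\|_{L^\infty((0,T)\times\Omega)}
 +\|\te-\vartheta\|_{L^2(0,T;H^1(\Omega))}\\
 &\quad+\|\mu(\te)-\mu(\vartheta)\|_{L^\infty((0,T)\times\Omega)}
 \le C\bigl(\cE(0)^{1/2}+\eps\bigr).
\end{aligned}
\end{equation}
In particular, each of these errors is $O(\eps)$ when $\cE(0)=O(\eps^2)$.
\end{theorem}

\begin{remark}[Constants and quoted results]
The constant depends only on $\Omega$, $T_0$, $T$, $\rho_{\min}$, $\rho_{\max}$, the coefficients, the forces and the norms in Assumption~\ref{ass:strong}. Besides \eqref{eq:DFL}, which is part of the definition of $\cR$, and the inequalities of Sobolev, Poincar\'e and Hardy, we quote three textbook facts from \cite{Galdi}. They are the integrability and decay of the exterior flow, the solvability of the divergence equation on an annulus, and the density of smooth solenoidal fields. Each is stated where it is needed, and each is also used in \cite{PW}.
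\end{remark}

\section{Solenoidal restriction through the exterior stress}\label{sec:restriction}

Let $\dot H^1$ be the space of fields in $L^6(\R^3;\R^3)$ with gradient in $L^2$. Approximation by test functions and two integrations by parts give
\begin{equation}\label{eq:korn}
 2\int_{\R^3}\cD(\bv):\cD(\bz)\dy=\int_{\R^3}\nabla\bv:\nabla\bz\dy
 \qquad\text{for }\bv,\bz\in\dot H^1\text{ with }\diver\bz=0.
\end{equation}
Extend $\bs V^i$ and $Q^i$ by zero to $T_0$, and define
\[
 \bZ^i:=\bs V^i-\be_i,\qquad\bS^i:=2\cD(\bZ^i)-Q^i\mathbf I.
\]
Then $\diver\bZ^i=0$ in $\R^3$, $\bZ^i=-\be_i$ on $T_0$, and $\diver\bS^i=\bs0$ outside $\overline{T_0}$. The classical exterior theory \cite[Section~V.2 and Theorem~V.3.2]{Galdi} gives $\bZ^i\in\dot H^1$, $Q^i\in L^2(\R^3)$ and
\begin{equation}\label{eq:decay}
 |\bZ^i(\by)|\le C|\by|^{-1},\qquad
 |\nabla\bZ^i(\by)|+|Q^i(\by)|\le C|\by|^{-2}\qquad\text{for }|\by|\ge2.
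\end{equation}

Fix $\chi\in C_c^\infty(B(\bs0,1/4))$ with $0\le\chi\le1$ and $\chi=1$ on $B(\bs0,1/8)$. In each cell $Y_{\eps,\bk}$, $\bk\in\cK$, put
\[
 \chi_\eps(\bx)=\chi\Bigl(\frac{\bx-\eps\bk}{\eps}\Bigr),\qquad
 \bZ^i_\eps(\bx)=\bZ^i\Bigl(\frac{\bx-\eps\bk}{\eps^3}\Bigr),\qquad
 \bS^i_\eps(\bx)=\eps^{-3}\bS^i\Bigl(\frac{\bx-\eps\bk}{\eps^3}\Bigr).
\]
Derivatives of $\bZ^i_\eps$ are taken cell by cell, and all three functions are zero outside these cells. On the annulus $A_{\eps,\bk}=\{\eps/8<|\bx-\eps\bk|<\eps/4\}$, which contains all points of the cell where $\nabla\chi_\eps\ne\bs0$, the decay \eqref{eq:decay} yields
\begin{equation}\label{eq:annulus}
 |\bZ^i_\eps|\le C\eps^2,\qquad
 |\nabla\bZ^i_\eps|+|\bS^i_\eps|\le C\eps,\qquad
 |\nabla\chi_\eps|\le C\eps^{-1}.
\end{equation}
A change of variables in each of the $O(\eps^{-3})$ cells gives $\|\chi_\eps\bZ^i_\eps\|_6^6\le C\eps^6$ and
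\[
 \bigl\|\chi_\eps(|\nabla\bZ^i_\eps|+|\bS^i_\eps|)\bigr\|_r^r
 \le C\eps^{6-3r}\int_{|\by|<\eps^{-2}}\bigl(|\nabla\bZ^i|+|\bS^i|\bigr)^r\dy.
\]
The last integral is bounded for $r=2$, and by \eqref{eq:decay} it is $O(\eps^{-6/5})$ for $r=6/5$. Hence
\begin{equation}\label{eq:sizes}
 \|\chi_\eps\bZ^i_\eps\|_6+\|\chi_\eps\nabla\bZ^i_\eps\|_{6/5}
 +\|\chi_\eps\bS^i_\eps\|_{6/5}\le C\eps,\qquad
 \|\chi_\eps\nabla\bZ^i_\eps\|_2\le C.
\end{equation}

The first lemma is the source of the Brinkman term.

\begin{lemma}[Force balance]\label{lem:force}
For every $\bphi\in H^1_0(\Oe;\R^3)$ and $i=1,2,3$,
\[
 \Bigl|\int_\Omega\chi_\eps\bS^i_\eps:\nabla\bphi\dx
 -\int_\Omega\bM\be_i\cdot\bphi\dx\Bigr|\le C\eps\|\nabla\bphi\|_2.
\]
\end{lemma}

\begin{proof}
Let $\bs\psi\in\dot H^1$ equal a constant $-\bs\xi$ on $T_0$. Then $\bs\psi-\sum_j\xi_j\bZ^j$ vanishes on $T_0$, so it is a limit in $\dot H^1$ of test functions supported outside $\overline{T_0}$. There $\bS^i\in L^2$ is divergence free. Together with $\diver\bZ^j=0$, \eqref{eq:korn} and \eqref{eq:M}, this gives
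\begin{equation}\label{eq:drag}
 \int_{\R^3}\bS^i:\nabla\bs\psi\dy
 =\sum_j\xi_j\int_{\R^3}2\cD(\bZ^i):\cD(\bZ^j)\dy=\bM\be_i\cdot\bs\xi.
\end{equation}
The field $\chi_\eps(\bphi-\langle\bphi\rangle_\bk)$, restricted to $Y_{\eps,\bk}$, has compact support and equals $-\langle\bphi\rangle_\bk$ on the hole. After rescaling, \eqref{eq:drag} therefore reads
\[
 \int_{Y_{\eps,\bk}}\bS^i_\eps:\nabla\bigl(\chi_\eps(\bphi-\langle\bphi\rangle_\bk)\bigr)\dx
 =\eps^3\bM\be_i\cdot\langle\bphi\rangle_\bk
 =\int_{Y_{\eps,\bk}}\bM\be_i\cdot\bphi\dx,
\]
which is \eqref{eq:key}. By \eqref{eq:annulus}, $|\bS^i_\eps\nabla\chi_\eps|\le C$. Poincar\'e's inequality on the cube thus bounds the last term of \eqref{eq:key} by $C\eps\int_{Y_{\eps,\bk}}|\nabla\bphi|\dx$. The sum over $\bk\in\cK$ is at most $C\eps\|\nabla\bphi\|_2$.

On the part $\Gamma_\eps$ of $\Omega$ not covered by the closed cells, $d:=\operatorname{dist}(\cdot,\partial\Omega)\le\sqrt3\,\eps$. Hardy's inequality gives $\int_{\Gamma_\eps}|\bphi|\dx\le C\eps\|\bphi/d\|_2\le C\eps\|\nabla\bphi\|_2$, which completes the proof.
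\end{proof}

The second lemma expresses $\cR$ in terms of the exterior flow. It is the only place where $\bW$ and $\cB$ are used.

\begin{lemma}[Reduction to the exterior flow]\label{lem:reduction}
For every $\bv\in\cX$,
\begin{equation}\label{eq:reduction}
 \|\cR\bv-\bv\|_6
 +\Bigl\|\nabla(\cR\bv-\bv)-\sum_iv_i\chi_\eps\nabla\bZ^i_\eps\Bigr\|_2
 \le C\eps\|\bv\|_{W^{1,\infty}}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\bs h^i:=\bs W^i_\eps-\be_i-\chi_\eps\bZ^i_\eps$ is $O(\eps)$ in $H^1_0(\Omega)$. This field vanishes on the holes and outside the balls. Fix $\bk\in\cK$ and write $A=A_{\eps,\bk}$, $B=B_{\eps,\bk}$. On $B$, the function $\diver(\chi_\eps\bZ^i_\eps)=\nabla\chi_\eps\cdot\bZ^i_\eps$ has zero integral, vanishes outside $A$, and is bounded by $C\eps$. On an annulus, every $L^2$ function of zero mean is the divergence of an $H^1_0$ field whose gradient it controls in $L^2$, with a dilation-invariant constant \cite[Section~III.3]{Galdi}. So there is $\bs b\in H^1_0(A;\R^3)$ with
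\[
 \diver\bs b=\nabla\chi_\eps\cdot\bZ^i_\eps,\qquad
 \|\nabla\bs b\|_{L^2(A)}\le C\eps|B|^{1/2}.
\]
Then
\[
 \bz:=\bs h^i+\bs b=(\bs W^i_\eps-\be_i-\bZ^i_\eps)+(1-\chi_\eps)\bZ^i_\eps+\bs b
\]
belongs to $H^1_{0,\sigma}(B\setminus\overline{T_{\eps,\bk}})$. Both $\bs W^i_\eps$ and $\bZ^i_\eps$ satisfy the weak Stokes equation \eqref{eq:W}, so the gradient of the first bracket is orthogonal to $\nabla\bz$. By \eqref{eq:annulus},
\[
 \|\nabla\bz\|_{L^2(B)}
 \le\bigl\|\nabla\bigl((1-\chi_\eps)\bZ^i_\eps+\bs b\bigr)\bigr\|_{L^2(A)}
 \le C\eps|B|^{1/2}.
\]
The same bound follows for $\bs h^i=\bz-\bs b$. Summing the squares over $\bk$ gives $\|\nabla\bs h^i\|_2\le C\eps$.

Now let $\|\bv\|_{W^{1,\infty}}=1$. The field $\bW\bv-\bv=\sum_iv_i(\chi_\eps\bZ^i_\eps+\bs h^i)$ is $O(\eps)$ in $L^6$, by \eqref{eq:sizes} and Sobolev's inequality. Its gradient is
\[
 \sum_iv_i\chi_\eps\nabla\bZ^i_\eps+\mathbf E,\qquad
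 \mathbf E:=\sum_i\bigl(\bZ^i_\eps\otimes\nabla(v_i\chi_\eps)+\nabla(v_i\bs h^i)\bigr),
\]
and $\|\mathbf E\|_2\le C\eps$ by \eqref{eq:annulus}, \eqref{eq:sizes} and the bound on $\bs h^i$. Taking the matrix trace gives $\diver(\bW\bv)=\operatorname{tr}\mathbf E$. By \eqref{eq:DFL}, the remaining term $\cB\diver(\bW\bv)$ in \eqref{eq:R} is therefore $O(\eps)$ in $H^1_0(\Omega)$, and hence also in $L^6$.
\end{proof}

Together, the two lemmas give all the properties of $\cR$ that we need.

\begin{proposition}[Restriction estimates and weighted residual]\label{prop:restriction}
Let $\bv\in\cX$, $a\in W^{1,\infty}(\Omega)$ and $\bz\in H^1_{0,\sigma}(\Oe)$. Then
\begin{gather}
 \|\cR\bv-\bv\|_6+\|\nabla(\cR\bv-\bv)\|_{6/5}+\eps\|\nabla\cR\bv\|_2
 \le C\eps\|\bv\|_{W^{1,\infty}},\label{eq:restriction}\\
 \Bigl|\int_\Omega a\bigl(2\cD(\cR\bv-\bv):\cD(\bz)-\bM\bv\cdot\bz\bigr)\dx\Bigr|
 \le C\eps\|a\|_{W^{1,\infty}}\|\bv\|_{W^{1,\infty}}\|\nabla\bz\|_2.\label{eq:residual}
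\end{gather}
\end{proposition}

\begin{proof}
Estimate \eqref{eq:restriction} follows from \eqref{eq:reduction} and \eqref{eq:sizes}. For \eqref{eq:residual}, normalize the three norms on the right to one. Since $\diver\bz=0$, we have $2\cD(\bZ^i_\eps):\cD(\bz)=\bS^i_\eps:\nabla\bz$. Therefore
\begin{align*}
 \int_\Omega2a\,\cD(\cR\bv-\bv):\cD(\bz)\dx
 &=\sum_i\int_\Omega av_i\,\chi_\eps\bS^i_\eps:\nabla\bz\dx+O(\eps)\\
 &=\sum_i\int_\Omega\chi_\eps\bS^i_\eps:\nabla(av_i\bz)\dx+O(\eps)\\
 &=\int_\Omega a\,\bM\bv\cdot\bz\dx+O(\eps).
\end{align*}
The first line is Lemma~\ref{lem:reduction}. The second uses $\|\chi_\eps\bS^i_\eps\|_{6/5}\|\bz\|_6\le C\eps$. The third is Lemma~\ref{lem:force} with $\bphi=av_i\bz$.
\end{proof}

\begin{remark}[An explicit alternative]
The truncated flows appear only because Theorem~\ref{thm:main} is stated in terms of them. If $\bs W^i_\eps$ is replaced by $\be_i+\chi_\eps\bZ^i_\eps$ in \eqref{eq:R}, then $\bs h^i=\bs0$. The theorem holds for this operator as well, and the first half of the proof of Lemma~\ref{lem:reduction} can then be omitted.
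\end{remark}

\section{Thermal stability}\label{sec:thermal}

We next bound the temperature error by the velocity error. The $L^\infty$ estimate uses Stampacchia's truncations \cite{Stampacchia}, as in \cite{PW}. We conclude with the classical differential inequality of \cite[Chapter~2, Section~5]{LU} in place of an iteration.

\begin{lemma}[Temperature error]\label{lem:thermal}
At almost every time,
\[
 \|\te-\vartheta\|_{H^1(\Omega)}+\|\te-\vartheta\|_\infty\le C\Lambda,
 \qquad\Lambda:=\|\ue-\bu\|_2+\eps.
\]
\end{lemma}

\begin{proof}
The difference $w=\te-\vartheta$ has zero mean. By \eqref{eq:weak-heat} and \eqref{eq:effective}, for $\varphi\in H^1(\Omega)$,
\[
 \int_\Omega\ke\nabla w\cdot\nabla\varphi\dx
 =\int_\Omega(\ue-\bu)\cdot\bg\,\varphi\dx
 +(\kf-\ks)\int_{\He}\nabla\vartheta\cdot\nabla\varphi\dx.
\]
We may subtract the mean from $\varphi$ without changing the left side, and then $\|\varphi\|_2\le C\|\nabla\varphi\|_{6/5}$. As $|\He|^{1/6}\le C\eps$, it follows that
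\begin{equation}\label{eq:thermal}
 \Bigl|\int_\Omega\ke\nabla w\cdot\nabla\varphi\dx\Bigr|\le C\Lambda\|\nabla\varphi\|_{6/5}
 \qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
The choice $\varphi=w$ gives the $H^1$ bound.

Put $w_s=(w-s)_+$, $m(s)=|\{w>s\}|$ and $y(s)=\int_\Omega w_s\dx$, so that $y'=-m$ almost everywhere. With $\varphi=w_s$, \eqref{eq:thermal} and H\"older's inequality give $\|\nabla w_s\|_2\le C\Lambda m(s)^{1/3}$. For $s\ge s_0:=2\|w\|_1/|\Omega|$, the function $w_s$ vanishes on at least half of $\Omega$. The Sobolev--Poincar\'e inequality then gives $\|w_s\|_6\le C\|\nabla w_s\|_2$, whence
\[
 y(s)\le m(s)^{5/6}\|w_s\|_6\le C\Lambda\,m(s)^{7/6}.
\]
Thus $(y^{1/7})'\le-c\Lambda^{-6/7}$ with $c>0$, for almost every $s\ge s_0$ at which $y>0$. Both $s_0$ and $y(s_0)$ are at most $C\|w\|_1\le C\Lambda$, so $y$ vanishes at some $s\le C\Lambda$. This means $w\le C\Lambda$. The same argument applies to $-w$.
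\end{proof}

\section{Relative energy and proof of the main theorem}\label{sec:relative}

Set
\[
 \Ue=\cR\bu,\qquad\de=\Ue-\bu,\qquad\bs A=\partial_t\bu+\bu\cdot\nabla\bu,
\]
so that $\ue-\bu=\ee+\de$. Since $\cR$ is linear, \eqref{eq:restriction} applies both to $\bu(t)$ and to the increments $\bu(t)-\bu(s)$. Hence $\Ue\in W^{1,\infty}(0,T;H^1_{0,\sigma}(\Oe))$ and, at almost every time,
\begin{equation}\label{eq:delta}
 \|\de\|_6+\|\partial_t\de\|_6+\|\nabla\de\|_{6/5}\le C\eps,\qquad\|\nabla\Ue\|_2\le C.
\end{equation}
We abbreviate $\mathrm D_t=\partial_t+\ue\cdot\nabla$. The density error can be computed directly from Definition~\ref{def:weak}.

\begin{lemma}[Transport identities]\label{lem:transport}
Let $b\in C^1([\rho_{\min},\rho_{\max}])$ and $\psi\in W^{1,3/2}((0,T)\times\Omega)$. For almost every $\tau\in(0,T)$,
\begin{align}
 \Bigl[\int_\Omega b(\rhoe)\psi\dx\Bigr]_0^\tau
 &=\int_0^\tau\!\!\int_\Omega b(\rhoe)\,\mathrm D_t\psi\dx\dt,\label{eq:transport}\\
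 \Bigl[\frac12\int_\Omega q_\eps^2\dx\Bigr]_0^\tau
 &=-\int_0^\tau\!\!\int_\Omega q_\eps(\ue-\bu)\cdot\nabla\rho\dx\dt.\label{eq:density}
\end{align}
\end{lemma}

\begin{proof}
First let $\psi$ be smooth on $[0,T]\times\overline\Omega$. Choose $\eta_h\in C_c^\infty(\Omega;[0,1])$ with $\eta_h=1$ where $d=\operatorname{dist}(\cdot,\partial\Omega)\ge h$, and with $|\nabla\eta_h|\le C/h$. A cutoff in time turns \eqref{eq:weak-density} into \eqref{eq:transport} for $\eta_h\psi$. The term containing $\nabla\eta_h$ is at most $C\int_0^T\!\int_{\{d<h\}}|\ue|/d\dx\dt$, which tends to zero with $h$ by Hardy's inequality. This proves \eqref{eq:transport} for smooth $\psi$. The general case follows by density, since $\ue\in L^\infty(0,T;L^2)\cap L^2(0,T;L^6)\subset L^3((0,T)\times\Omega)$.

Now add \eqref{eq:transport} for the three pairs $(b(s),\psi)=(s^2/2,1)$, $(s,-\rho)$ and $(1,\rho^2/2)$. The integrands sum to $q_\eps^2/2$ on the left and to $-q_\eps\mathrm D_t\rho$ on the right. As $\mathrm D_t\rho=(\ue-\bu)\cdot\nabla\rho$, this is \eqref{eq:density}.
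\end{proof}

The usual weak--strong computation adds the kinetic part.

\begin{lemma}[Relative energy inequality]\label{lem:relative}
For almost every $\tau\in(0,T)$,
\begin{equation}\label{eq:relative}
 \cE(\tau)+\mu_{\min}\int_0^\tau\|\nabla\ee\|_2^2\dt
 \le\cE(0)+\int_0^\tau(I_1+I_2+I_3+I_4)\dt,
\end{equation}
where
\begin{align*}
 I_1&=\int_\Omega\Bigl[\bigl(q_\eps(\bfv-\bs A)-(\te-\vartheta)\bg\bigr)\cdot\ee
       -q_\eps(\ue-\bu)\cdot\nabla\rho\Bigr]\dx,\\
 I_2&=-\int_\Omega\rhoe\bigl(\partial_t\de+\bu\cdot\nabla\de
       +(\ee+\de)\cdot\nabla\Ue\bigr)\cdot\ee\dx,\\
 I_3&=-\int_\Omega2\bigl(\mu(\te)-\mu(\vartheta)\bigr)\cD(\Ue):\cD(\ee)\dx,\\
 I_4&=\int_\Omega\mu(\vartheta)\bigl(\bM\bu\cdot\ee-2\cD(\de):\cD(\ee)\bigr)\dx.
\end{align*}
\end{lemma}

\begin{proof}
Smooth compactly supported solenoidal fields are dense in $H^1_{0,\sigma}(\Oe)$, because $\Oe$ is a bounded Lipschitz domain \cite[Section~III.4]{Galdi}. Since $\ue\otimes\ue\in L^1(0,T;L^2)$, every term of \eqref{eq:weak-momentum} is continuous in $\bphi$ for the norm of $H^1(0,T;H^1_{0,\sigma}(\Oe))$. After a cutoff in time we may thus test with $\Ue$:
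\begin{multline*}
 \Bigl[\int_\Omega\rhoe\ue\cdot\Ue\dx\Bigr]_0^\tau\\
 =\int_0^\tau\!\!\int_\Omega\Bigl[\rhoe\ue\cdot\mathrm D_t\Ue
 -2\mu(\te)\cD(\ue):\cD(\Ue)+(\rhoe\bfv-\te\bg)\cdot\Ue\Bigr]\dx\dt.
\end{multline*}
Subtract this from \eqref{eq:energy}, in which $\int_\Omega\ke|\nabla\te|^2\dx=\int_\Omega\te\bg\cdot\ue\dx$ by \eqref{eq:weak-heat}. Then add \eqref{eq:transport} with $b(s)=s$ and $\psi=|\Ue|^2/2\in W^{1,3/2}((0,T)\times\Omega)$. The result is
\begin{multline}\label{eq:kinetic}
 \Bigl[\frac12\int_\Omega\rhoe|\ee|^2\dx\Bigr]_0^\tau
 +\int_0^\tau\!\!\int_\Omega2\mu(\te)\cD(\ee+\Ue):\cD(\ee)\dx\dt\\
 \le\int_0^\tau\!\!\int_\Omega\bigl(\rhoe(\bfv-\mathrm D_t\Ue)-\te\bg\bigr)\cdot\ee\dx\dt.
\end{multline}
The effective momentum equation, tested with $\ee(t)\in H^1_{0,\sigma}(\Omega)$, reads
\[
 \int_\Omega\mu(\vartheta)\bigl(2\cD(\bu):\cD(\ee)+\bM\bu\cdot\ee\bigr)\dx
 =\int_\Omega\bigl(\rho(\bfv-\bs A)-\vartheta\bg\bigr)\cdot\ee\dx.
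\]
Subtract its time integral from \eqref{eq:kinetic} and add \eqref{eq:density}. This gives \eqref{eq:relative}, because
\[
 \mathrm D_t\Ue-\bs A=\partial_t\de+\bu\cdot\nabla\de+(\ee+\de)\cdot\nabla\Ue
\]
and, by \eqref{eq:korn}, $\int_\Omega2\mu(\te)|\cD(\ee)|^2\dx\ge\mu_{\min}\|\nabla\ee\|_2^2$.
\end{proof}

It remains to estimate the four integrals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At a fixed time, put $N=(\cE+\eps^2)^{1/2}$ and $G=\|\nabla\ee\|_2$. From $\rhoe\ge\rho_{\min}$, \eqref{eq:delta}, Lemma~\ref{lem:thermal} and the Lipschitz continuity of $\mu$,
\begin{equation}\label{eq:N}
\begin{aligned}
 \|q_\eps\|_2+\|\ee\|_2+\|\ue-\bu\|_2&\le CN,\\
 \|\te-\vartheta\|_{H^1(\Omega)}+\|\te-\vartheta\|_\infty
 +\|\mu(\te)-\mu(\vartheta)\|_\infty&\le CN.
\end{aligned}
\end{equation}
With \eqref{eq:delta}, this gives $|I_1|\le CN^2$ and $|I_3|\le CNG$. Estimate \eqref{eq:residual}, for $a=\mu(\vartheta)$, $\bv=\bu$ and $\bz=\ee$, gives $|I_4|\le C\eps G\le CNG$. Finally, $\|\ee\|_6\le CG$ and $\|\ee\|_3\le CN^{1/2}G^{1/2}$, so \eqref{eq:delta} yields
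\begin{align*}
 |I_2|&\le C\bigl(\|\partial_t\de\|_{6/5}+\|\nabla\de\|_{6/5}
 +\|\ee+\de\|_3\|\nabla\Ue\|_2\bigr)\|\ee\|_6\\
 &\le C\bigl(NG+N^{1/2}G^{3/2}\bigr).
\end{align*}
By Young's inequality, $I_1+I_2+I_3+I_4\le\frac12\mu_{\min}G^2+CN^2$. Hence \eqref{eq:relative} becomes
\[
 \cE(\tau)+\frac{\mu_{\min}}2\int_0^\tau G^2\dt
 \le\cE(0)+C\int_0^\tau(\cE+\eps^2)\dt
 \qquad\text{for a.e. }\tau\in(0,T).
\]
The function $\cE$ is bounded by Definition~\ref{def:weak}, so Gronwall's lemma gives
\[
 \esssup_{0\le t\le T}N^2+\int_0^TG^2\dt\le C\bigl(\cE(0)+\eps^2\bigr).
\]
In view of \eqref{eq:N} and $\|\ee\|_{H^1(\Oe)}\le CG$, this proves both \eqref{eq:main} and \eqref{eq:rates}.
\end{proof}

\end{document}
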